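# The chiral Borel–Weil–Bott theorem: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chiral Borel–Weil–Bott theorem of Arakawa and Malikov describes the cohomology of chiral line bundles on a flag manifold. We show that its second part is false whenever the rank is at least two, and we prove the correct statement in the same generality. The cohomology is a sum of shifted copies of one irreducible module, indexed by all sets of positive roots rather than by the Weyl group. The proof embeds the chiral line bundle in an acyclic sheaf and computes one Koszul complex. We also give an elementary counterexample to the published statement that is independent of this proof.

## 1. Results

Let $G$ be a simply connected simple complex group of rank $r$, with Lie algebra $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ and Weyl group $W$. Let $X=G/B_-$ and $N=|\Delta_+|=\dim X$. Fix a dominant integral weight $\lambda$ and a series
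$$\nu(z)=\sum_{n\le 0}\nu_nz^{-n-1}\in\mathfrak h^*((z)),\qquad \nu_0=\lambda .$$

Let $\mathcal L^{ch}_\nu$ be the chiral line bundle of [AChM, AM], recalled in §2. It is a sheaf of filtered $\hat{\mathfrak g}$-modules at the critical level. Let $\mathbb V_\nu$ be the Weyl module of highest weight $\lambda$ modulo the central character defined by $\nu$. We write $[m]$ for the shift of filtration that puts the highest weight vector in degree $m$.

### Previous results

For $\mathfrak{sl}_2$, the cohomology of $\mathcal L^{ch}_\nu$ was computed in [MSV] when $\nu=0$, and the twisted case was treated in [AChM]. The latter paper also proves $H^0(X,\mathcal L^{ch}_\nu)=\mathbb V_\nu$ for all $\mathfrak g$. The main theorem of Arakawa and Malikov [AM, Theorem 1.1] asserts
$$\sum_i(-1)^i\operatorname{ch}H^i(X,\mathcal L^{ch}_\nu)=\sum_{w\in W}(-1)^{\ell(w)}e^{w\circ\lambda}\prod_{\alpha\in\widehat\Delta^{re}_+}(1-e^{-\alpha})^{-1}\tag{A}$$
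and
$$H^i(X,\mathcal L^{ch}_\nu)\cong\bigoplus_{\ell(w)=i}\mathbb V_\nu\big[\langle\lambda-w\circ\lambda,\rho^\vee\rangle\big].\tag{B}$$
Their argument combines theorems of Frenkel and Gaitsgory on Weyl modules with a long study of the Drinfeld–Sokolov reduction of Verma modules. I know of no other argument for (B), and of no earlier correction.

### What is new

**Statement (B) cannot be proved as stated, because it is false for $r\ge2$.** We prove (A) and the correct form of (B), with no restriction on $\mathfrak g$, $\lambda$ or $\nu$. For $\alpha\in\Delta_+$ and $S\subset\Delta_+$ put
$$m_\alpha=\langle\lambda+\rho,\alpha^\vee\rangle,\qquad m_S=\sum_{\alpha\in S}m_\alpha .$$

**Theorem 1.** *There are isomorphisms of filtered $\hat{\mathfrak g}$-modules*
$$H^i(X,\mathcal L^{ch}_\nu)\cong\bigoplus_{S\subset\Delta_+,\ |S|=i}\mathbb V_\nu[m_S].$$
*Moreover, formula (A) holds.*

To compare this with (B), let $S(w)=\{\alpha>0:w\alpha<0\}$. Then $|S(w)|=\ell(w)$ and
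$$\langle\lambda-w\circ\lambda,\rho^\vee\rangle=\langle\lambda+\rho,\rho^\vee-w^{-1}\rho^\vee\rangle=m_{S(w)}.$$
So the right side of (B) is the direct summand of the cohomology indexed by inversion sets. In particular (B) holds for $\mathfrak{sl}_2$, and for all $\mathfrak g$ when $i=0$ or $i=N$.

If $r\ge2$, then (B) fails for every $\lambda$ and $\nu$, even when filtrations are ignored, since $H^1$ has length $N>r$. For $\mathfrak{sl}_3$ and $\nu=0$ the shifts are as follows.

| | $H^0$ | $H^1$ | $H^2$ | $H^3$ |
|---|---|---|---|---|
| Statement (B) | 0 | 1, 1 | 3, 3 | 4 |
| Theorem 1 | 0 | 1, 1, 2 | 2, 3, 3 | 4 |

The missing summands cancel in the Euler characteristic.

Theorem 1 is proved in §3. The new idea is to let $\nu$ acquire infinitesimal poles of higher order, which kills all higher cohomology. Like [AM], we quote Frenkel and Gaitsgory's results on Weyl modules. Beyond these inputs we use no semi-infinite cohomology, and the analysis of the Drinfeld–Sokolov functor in [AM, §3] is not needed. Section 4 gives the independent counterexample, and §5 identifies a false step in [AM].

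## 2. Setting and quoted results

### 2.1. The sheaves

We recall the constructions of [MSV, GMS, AChM]. The charts $U_w=wB_+B_-/B_-$ cover $X$. Each is an affine space with coordinates $x_\alpha$ of weight $-\alpha$, for $\alpha\in w\Delta_+$. The Schubert cell $X_w=B_+wB_-/B_-$ is cut out of $U_w$ by the $\ell(w)$ equations $x_\alpha=0$ with $\alpha<0$.

Let $\mathcal D=\bigoplus_{n\ge0}\mathcal D_n$ be the sheaf of chiral differential operators on $X$. It is generated by $\mathcal D_0=\mathcal O$ and $\mathcal D_1$, and there is an exact sequence $0\to\Omega\to\mathcal D_1\to\mathcal T\to0$. On $U_w$ it is the $\beta\gamma$-system with fields
$$x_\alpha(z)=\sum_n x_{\alpha,n}z^{-n},\qquad p_\alpha(z)=\sum_n p_{\alpha,n}z^{-n-1},\qquad [p_{\alpha,m},x_{\beta,n}]=\delta_{\alpha\beta}\delta_{m,-n}.$$
As a sheaf, $\mathcal D|_{U_w}=\mathcal O_{U_w}\otimes\mathbb C[x_{\alpha,-n},p_{\alpha,-n}:n>0]$, with $x_{\alpha,0}$ acting as the coordinate $x_\alpha$.

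Let $H_X$ be the commutative vertex algebra freely generated by fields $b^h(z)=\sum b^h_nz^{-n-1}$, linear in $h\in\mathfrak h$. Write $b^k=b^{\alpha_k^\vee}$. Let $g^k_{vw}$ be the transition functions of the $k$-th fundamental line bundle.

The twisted sheaf $\mathcal D^{tw}$ is glued from the sheaves $\mathcal D|_{U_w}\otimes H_X$ by the automorphisms that fix $\mathcal O$ and $H_X$ and send
$$\xi\longmapsto\xi-\sum_k\frac{\xi(g^k_{vw})}{g^k_{vw}}\otimes b^k,\qquad \xi\in\mathcal D_1.\tag{1}$$

There is a morphism $\pi:V_{-h^\vee}(\mathfrak g)\to\Gamma(X,\mathcal D^{tw})$ that sends the centre into $H_X$. On $U_w$ it is given by the Feigin–Frenkel formulas [F, Chapter 6], transported by $w$. We need only the following two, for $\alpha\in w\Delta_+$ and $h\in\mathfrak h$:
$$\begin{aligned}
e_\alpha(z)&=p_\alpha(z)+\sum_\beta :\!P_{\alpha\beta}(x(z))\,p_\beta(z)\!:,\\
h(z)&=b^{w^{-1}h}(z)-\sum_\beta\beta(h):\!x_\beta(z)p_\beta(z)\!:.
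\end{aligned}\tag{2}$$
Here $P_{\alpha\beta}$ is a polynomial of weight $\alpha-\beta$ without constant term. In particular it does not involve $x_\beta$.

Let $\mathcal L_\lambda$ be the line bundle whose global sections form the simple $\mathfrak g$-module $V_\lambda$. By [AChM, Theorem 5.2 and Remark 5.4], $\mathcal L^{ch}_\nu$ is the unique conformally filtered $\mathcal D^{tw}$-module such that:

- $b^h(z)$ acts by $\langle\nu(z),h\rangle$;
- the sections killed by all degree-lowering modes form the twisted $D$-module $\mathcal L_\lambda$.

On each chart it is $\mathcal D$, filtered by $F_n=\bigoplus_{j\le n}\mathcal D_j$. Its cohomology is filtered by the images of the groups $H^i(X,F_n)$. For $\nu=0$ we have $\mathcal L^{ch}_0=\mathcal D$.

### 2.2. Weyl and Verma modules

Let $\operatorname{Ind}$ be the exact induction functor from $\mathfrak g$-modules to $\hat{\mathfrak g}$-modules of critical level. Write $\mathbb V=\operatorname{Ind}V_\lambda$ for the Weyl module and $\mathbb M_\mu=\operatorname{Ind}M_\mu$ for the Verma modules. They are graded, with the inducing module in degree $0$. The filtration of $\mathbb V_\nu$ is the image of the degree filtration of $\mathbb V$. The contragredient of a graded module $M$ is denoted $M^c$.

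We use three published results. None of them concerns sheaves on $X$.

**(I)** *The graded algebra $\operatorname{End}_{\hat{\mathfrak g}}\mathbb M_\lambda$ has Hilbert series $\prod_{n\ge1}(1-q^n)^{-r}$.* See [F, Theorem 9.5.3].

**(II)** *The centre of the completed enveloping algebra surjects onto $Z=\operatorname{End}_{\hat{\mathfrak g}}\mathbb V$. The algebra $Z$ is a polynomial algebra with Hilbert series*
$$\prod_{\alpha>0}(1-q^{m_\alpha})\prod_{n\ge1}(1-q^n)^{-r},$$
*and $\mathbb V$ is a free $Z$-module.* See [FG1]. A second proof of the description of $Z$ is given in [FFR].

**(III)** *For every character $Z\to\mathbb C$, the module $\mathbb V\otimes_Z\mathbb C$ is irreducible.* See [FG2].

Results (I) and (III) are also inputs of [AM], and (II) underlies the results of [FG2] used there.

## 3. Proof of Theorem 1

### 3.1. A thickening of the chiral line bundle

Let $\mathfrak a$ be the span of the modes $b^k_n$ with $n>0$. Let $\mathfrak a^*$ be its graded dual, with dual basis $y_{k,n}$, where $\deg y_{k,n}=n$. Make $Y=\mathbb C[y_{k,n}]$ an $H_X$-module by
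$$b^k_n=\partial/\partial y_{k,n}\quad(n>0),\qquad b^k_n=\langle\nu_n,\alpha_k^\vee\rangle\quad(n\le0).$$
A superscript $\mathfrak a$ will denote the part killed by $\mathfrak a$.

**Lemma 2.** *The sheaves $\mathcal D|_{U_w}\otimes Y$ glue to a $\mathcal D^{tw}$-module $\mathcal M_\nu$, filtered by total degree, with $F_0\mathcal M_\nu=\mathcal L_\lambda$ and $\mathcal M_\nu^{\mathfrak a}=\mathcal L^{ch}_\nu$. The module $\mathcal M:=\mathcal M_{\lambda/z}$ is graded, and $\operatorname{gr}\mathcal M_\nu=\mathcal M$.*

*Proof.* Let $g$ be an invertible function and $J=g^{-1}dg\in\Omega\subset\mathcal D_1$. All modes of functions and one-forms commute, and $\partial_zg(z)=J(z)g(z)$.

For $\xi\in\mathcal D_1$ put $f=\xi(g)/g$. Since $\xi_{(0)}J=df$ and $\xi_{(1)}J=f$, the commutator formula gives
$$[\xi_m,g(z)]=z^mf(z)g(z),\qquad [\xi_m,J_n]=-nf_{m+n}.$$
Thus $J_0$ commutes with all generators. It also kills the vacuum, so $J_0=0$. Put
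$$c_n(g)=-J_n/n\quad(n\ne0),\qquad \hat g=g(z)\exp\Big(-\sum_{n\ne0}c_n(g)z^{-n}\Big).$$
Positive modes lower the degree, so $\hat g$ is a well-defined field. Its $z$-derivative vanishes. It is therefore an operator of degree zero, and on $\mathcal D_0$ it is multiplication by $g$. The formulas above give
$$\widehat{gg'}=\hat g\,\hat g',\qquad c_n(gg')=c_n(g)+c_n(g'),$$
$$[\xi_m,\hat g]=f_m\hat g,\qquad[\xi_m,c_n(g)]=f_{m+n}.$$

Over $U_v\cap U_w$ define an operator on $\mathcal D\otimes Y$ by
$$T_{vw}=\prod_k\big(\widehat{g^k_{vw}}\big)^{\langle\lambda,\alpha_k^\vee\rangle}\exp\Big(\sum_{n\ne0}c_{-n}(g^k_{vw})\otimes b^k_n\Big).$$
The terms with $n>0$ lower the degree in $Y$, and those with $n<0$ lower the degree in $\mathcal D$. These two sums commute and are locally nilpotent, so the exponential is defined.

Multiplicativity in $g$ gives the cocycle condition. The operator $T_{vw}$ commutes with the modes of $\mathcal O$ and $H_X$. With $f^k=\xi(g^k_{vw})/g^k_{vw}$, the commutators give
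$$T_{vw}\,\xi_m\,T_{vw}^{-1}=\xi_m-\sum_k\sum_{n\in\mathbb Z}f^k_{m-n}\otimes b^k_n .$$
This is (1), so the $T_{vw}$ define a $\mathcal D^{tw}$-module $\mathcal M_\nu$.

In the exponent, the terms with $n>0$ preserve total degree. Those with $n<0$ lower it, and they vanish when $\nu=\lambda/z$. This proves the assertions about filtration and grading. In degree zero, $T_{vw}$ is the transition function of $\mathcal L_\lambda$.

Finally, $\mathcal M_\nu^{\mathfrak a}$ is locally $\mathcal D\otimes1$, and $H_X$ acts on it by $\nu$. Its sections killed by all degree-lowering modes form $F_0=\mathcal L_\lambda$. By §2.1 it is $\mathcal L^{ch}_\nu$. ∎

### 3.2. The thickening is acyclic

The use of the Cousin complex in the next lemma follows [AM, §4]. The singular vector argument adapts the one for Wakimoto modules in [F, §9.5] and [AM, Lemma 4.3]. We give it in full.

**Lemma 3.** *We have $H^i(X,\mathcal M)=0$ for $i>0$. Moreover $E:=H^0(X,\mathcal M)\cong\mathbb V^c$ and $\mathcal M(U_e)\cong\mathbb M_\lambda^c$.*

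*Proof.* **The Cousin complex.** The sheaf $\mathcal M|_{U_w}$ is free over $\mathcal O_{U_w}$, acting through the $x_{\alpha,0}$. Hence its local cohomology along $X_w$ is concentrated in degree $\ell(w)$. Call this group $\mathbb W_w$. It is freely generated from the class $v_w=\prod_{\alpha<0}x_{\alpha,0}^{-1}$ by the following commuting variables, where $\alpha\in w\Delta_+$:

- $x_{\alpha,-n}$, for $n>0$, and for $n=0$ if $\alpha>0$;
- $p_{\alpha,-n}$, for $n>0$, and for $n=0$ if $\alpha<0$;
- $y_{k,n}$, for $n>0$.

The remaining modes of $p$ and $x$ act, up to sign, as derivatives in the $x$-variables and the $p$-variables respectively.

By (2), the vector $v_w$ has weight $w\lambda+\sum_{\alpha\in w\Delta_+,\,\alpha<0}\alpha=w\circ\lambda$. The affine weights of the variables are exactly the negative affine roots, with multiplicity. Therefore
$$\operatorname{ch}\mathbb W_w=\operatorname{ch}\mathbb M_{w\circ\lambda}.\tag{3}$$

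Since each local cohomology is concentrated in the codimension of the cell, the Cousin complex $C^i=\bigoplus_{\ell(w)=i}\mathbb W_w$ computes $H^\bullet(X,\mathcal M)$; see [K]. By functoriality, its differential preserves the grading and commutes with $\hat{\mathfrak g}$ and $\mathfrak a$.

**Singular vectors.** We claim that $\mathbb W_w^{\hat{\mathfrak n}_+}=\mathbb Cv_w$. Give a monomial the bidegree $(i,j)$, where $i$ counts its $p$-variables and $j$ counts its $x$- and $y$-variables.

For each $x$- or $y$-variable $u$, formula (2) provides an element of $\hat{\mathfrak n}_+$ that acts as $\partial/\partial u+R_u$. Take $e_{\alpha,n}$ if $u=x_{\alpha,-n}$, and $(w\alpha_k^\vee)_n$ if $u=y_{k,n}$. Each term of $R_u$ is a product of one mode of $p$ and at least one mode of $x$, and these factors commute.

Every such term either lowers $i$, or preserves $i$ and does not lower $j$. There are two cases.

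- Suppose the $p$-mode is a derivative. If some $x$-mode is a derivative, then $i$ drops. Otherwise $i$ is unchanged, and the multiplications make up for the one lost $x$-variable.
- Suppose the $p$-mode is a multiplication. The affine weight of the term is a positive root, so not all its factors are multiplications. Hence some $x$-mode is a derivative. Then $i$ does not rise and $j$ does not drop.

Now let $s\ne0$ be a singular vector, homogeneous for degree and of $\mathfrak h$-weight $\mu$. Let $s'$ be its nonzero component with $i$ maximal and, subject to that, $j$ minimal. The component of $(\partial/\partial u+R_u)s=0$ in bidegree $(i,j-1)$ is $\partial s'/\partial u$. So $s'$ involves only $p$-variables. Consequently
$$\mu+\rho=w(\lambda+\rho+\beta),$$
where $\beta$ is a sum of $i$ positive roots.

The Sugawara vector is central, so $\pi$ sends it into $H_X$. Its degree-zero mode is a sum of degree-zero monomials in the $b^k_n$. On $\mathcal M$ the $b^k_n$ with $n<0$ vanish and the $b^k_0$ are scalars, so this mode acts as a scalar. On singular vectors it acts as the Casimir of $\mathfrak g$.

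Comparing $s$ with $v_w$ gives $|\lambda+\rho+\beta|^2=|\lambda+\rho|^2$. Since $(\lambda+\rho,\beta)\ge0$, we get $\beta=0$ and $i=0$. Thus $s$ has the weight and degree of $v_w$, which proves the claim.

**Conclusion.** By the claim, $\mathbb W_w^c$ is generated by its highest weight vector. By (3) it is the Verma module $\mathbb M_{w\circ\lambda}$. The case $w=e$ gives the assertion about $\mathcal M(U_e)$.

Each term of $(C^\bullet)^c$ is thus induced from its degree-zero part, and the differential preserves degree. Hence
$$(C^\bullet)^c=\operatorname{Ind}\big((C^\bullet_0)^c\big)$$
as complexes. Here $C_0^\bullet$ is the Cousin complex of $\mathcal L_\lambda$. By the classical Borel–Weil–Bott theorem, its only cohomology is $H^0=V_\lambda$. Since $\operatorname{Ind}$ is exact, the lemma follows. ∎

### 3.3. The Koszul complex

For an $\mathfrak a$-module $M$, let $K(M)=M\otimes\Lambda^\bullet\mathfrak a^*$, with differential $\sum b^k_n\otimes(y_{k,n}\wedge\,\cdot\,)$. On $K(E)$ this differential preserves total degree.

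**Lemma 4.** *The $\hat{\mathfrak g}$-module $E^{\mathfrak a}$ is $(\mathbb V/Z_+\mathbb V)^c$ and is irreducible, where $Z_+$ is the positive-degree part of $Z$. There is a graded subspace $\Theta\subset\mathfrak a^*$, with a basis of degrees $m_\alpha$ for $\alpha\in\Delta_+$, such that*
$$E^{\mathfrak a}\otimes\Lambda^\bullet\Theta\hookrightarrow K(E)$$
*is a quasi-isomorphism. The differential on the left is zero.*

*Proof.* The algebra $A=\operatorname{Sym}\mathfrak a$ acts faithfully on $\mathcal M(U_e)=\mathcal D(U_e)\otimes Y$ and commutes with $\hat{\mathfrak g}$. Taking transposes gives an embedding $A\hookrightarrow\operatorname{End}_{\hat{\mathfrak g}}\mathbb M_\lambda$, under which $b^k_n$ has degree $n$. By (I) the two Hilbert series agree, so this is an isomorphism.

Hence every central element acts on $\mathbb M_\lambda$ as an element of $A$. The same is then true on the $A$-linear quotient $E^c=\mathbb V$. By (II), the map $A\to Z$ is onto.

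Choose a graded decomposition $\mathfrak a=\mathfrak a'\oplus\mathfrak a''$ such that $\mathfrak a'$ maps isomorphically onto $Z_+/Z_+^2$. Since $Z$ is a polynomial algebra, $\operatorname{Sym}\mathfrak a'\cong Z$. Dividing Hilbert series shows that $\operatorname{Sym}\mathfrak a''$ has series $\prod_{\alpha>0}(1-q^{m_\alpha})^{-1}$. So $\Theta=(\mathfrak a'')^*$ has a basis of the required degrees.

Both $\mathfrak a'$ and $\mathfrak a$ generate the ideal $Z_+$. Therefore
$$E^{\mathfrak a'}=E^{\mathfrak a}=(\mathbb V/Z_+\mathbb V)^c,$$
and this module is irreducible by (III). By (II), $\mathbb V$ is free over $\operatorname{Sym}\mathfrak a'$. Dually, $E\cong E^{\mathfrak a}\otimes\operatorname{Sym}((\mathfrak a')^*)$, with $\mathfrak a'$ acting by derivatives.

Filter $K(E)$ by the number of exterior factors from $\Theta$. This filtration is finite. The associated graded complex is the tensor product of $E^{\mathfrak a}\otimes\Lambda^\bullet\Theta$ with the polynomial de Rham complex in the variables $(\mathfrak a')^*$. By the Poincaré lemma, our inclusion is a quasi-isomorphism on associated graded complexes, and hence a quasi-isomorphism. ∎

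### 3.4. End of the proof

Let $\nu$ be arbitrary and put $E_\nu=H^0(X,\mathcal M_\nu)$. By Lemmas 2 and 3 and induction on $n$, the sheaves $F_n\mathcal M_\nu$ have no higher cohomology, and $\operatorname{gr}E_\nu=E$.

On each chart, $K(\mathcal M_\nu)$ is the tensor product of $\mathcal D$ with the de Rham complex of $Y$. So $F_nK(\mathcal M_\nu)$ is a finite resolution of $F_n\mathcal L^{ch}_\nu$ by acyclic sheaves. Thus
$$H^i(X,F_n\mathcal L^{ch}_\nu)=H^i\big(F_nK(E_\nu)\big),\tag{4}$$
compatibly with the inclusions of the $F_n$ and with the action of $\hat{\mathfrak g}$.

The inclusion $V_\lambda=F_0E_\nu\subset E_\nu^{\mathfrak a}$ induces a filtered map $\mathbb V\to E_\nu^{\mathfrak a}$. The composite
$$\mathbb V\to\operatorname{gr}(E_\nu^{\mathfrak a})\subset E^{\mathfrak a}$$
is nonzero, so it is onto by Lemma 4. Hence $\operatorname{gr}(E_\nu^{\mathfrak a})=E^{\mathfrak a}$, and $\mathbb V\to E_\nu^{\mathfrak a}$ is onto on every $F_n$. This map factors through $\mathbb V_\nu$, which is therefore nonzero, and so is irreducible by (II) and (III). It follows that $E_\nu^{\mathfrak a}\cong\mathbb V_\nu$ as filtered modules.

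Now consider the inclusion of filtered complexes of $\hat{\mathfrak g}$-modules
$$E_\nu^{\mathfrak a}\otimes\Lambda^\bullet\Theta\hookrightarrow K(E_\nu).$$
Its associated graded is the quasi-isomorphism of Lemma 4. It is therefore a quasi-isomorphism on every $F_n$. Cohomology on $X$ commutes with direct limits, so (4) gives a filtered isomorphism
$$H^i(X,\mathcal L^{ch}_\nu)\cong\mathbb V_\nu\otimes\Lambda^i\Theta=\bigoplus_{|S|=i}\mathbb V_\nu[m_S].$$

It remains to prove (A). Put $q=e^{-\delta}$. We have $\operatorname{ch}\mathbb V_\nu=\operatorname{ch}(\mathbb V/Z_+\mathbb V)$, so by (II) the Euler character equals
$$\operatorname{ch}\mathbb V_\nu\prod_{\alpha>0}(1-q^{m_\alpha})=\operatorname{ch}\mathbb V\prod_{n\ge1}(1-q^n)^r=\operatorname{ch}V_\lambda\prod_{n\ge1}\prod_{\alpha\in\Delta}(1-q^ne^{-\alpha})^{-1}.$$
By Weyl's character formula this is the right side of (A). Theorem 1 is proved. ∎

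The last display also shows that the character formula [AM, Corollary 1.2] is unaffected by the correction.

## 4. An elementary counterexample to (B)

This section uses nothing from §2.2 or §3. Take $\nu=0$, a case explicitly included in [AM], so that $\mathcal L^{ch}_\nu=\mathcal D$.

Statement (B) says that $H^1(X,\mathcal D)$ is a sum of $r$ quotients of the vacuum module, each shifted by $1$. Then $H^1(X,\mathcal D_2)$ would be a sum of adjoint representations, and would have no $\mathfrak g$-invariants. For $r\ge2$ this contradicts the following.

**Proposition 5.** $\dim H^1(X,\mathcal D_2)^{\mathfrak g}\ge r-1$.

*Proof.* Let $\partial$ be the translation operator, and put $\mathcal K=\partial\Omega+\Omega_{(-1)}\Omega\subset\mathcal D_2$. In coordinates, $\mathcal K$ is spanned over functions by the $x_{\alpha,-2}$ and the $x_{\alpha,-1}x_{\beta,-1}$. We have
$$\partial(f\,x_{\alpha,-1})=2f\,x_{\alpha,-2}+\sum_\beta\frac{\partial f}{\partial x_\beta}\,x_{\beta,-1}x_{\alpha,-1}.$$
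So $\partial$ is injective on $\Omega$, and the sum defining $\mathcal K$ is direct.

The Lie algebra $\mathfrak g$ acts by vertex algebra derivations, and acts on $\Omega$ and $\mathcal T=\mathcal D_1/\Omega$ by Lie derivatives. Hence $\Omega$ is a direct summand of $\mathcal K$ as a sheaf of $\mathfrak g$-modules. Since $H^1(X,\Omega)$ is the trivial module $\mathbb C^r$, we obtain
$$\dim H^1(X,\mathcal K)^{\mathfrak g}\ge r .$$

Filter $\mathcal D_2/\mathcal K$ by the images of the $\mathfrak g$-stable subsheaves
$$\Omega_{(-1)}\mathcal D_1\subset\Omega_{(-1)}\mathcal D_1+\partial\mathcal D_1\subset\mathcal D_2 .$$
The successive quotients are $\Omega\otimes\mathcal T$, $\mathcal T$ and $\operatorname{Sym}^2\mathcal T$, with their natural actions. They are spanned respectively by the $x_{\alpha,-1}p_{\beta,-1}$, the $p_{\alpha,-2}$ and the $p_{\alpha,-1}p_{\beta,-1}$.

The last two bundles have no invariant sections, because their fibres at the base point have no zero weight. The invariant sections of the first form $\operatorname{End}_{B_-}(\mathfrak n_-)$. Such an endomorphism is a scalar on each root space. These scalars coincide, because iterated brackets with $\mathfrak n_-$ carry each root space onto the lowest one. Thus
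$$\dim H^0(X,\mathcal D_2/\mathcal K)^{\mathfrak g}\le1 .$$

All the cohomology groups involved are finite-dimensional, so taking invariants is exact. The exact sequence
$$H^0(X,\mathcal D_2/\mathcal K)^{\mathfrak g}\to H^1(X,\mathcal K)^{\mathfrak g}\to H^1(X,\mathcal D_2)^{\mathfrak g}$$
now gives the bound. ∎

Theorem 1 gives exactly $r-1$ invariants here, one for each positive coroot of height two. The classes $\partial\theta$, with $\theta\in H^1(X,\Omega)$, appear in Witten's discussion of $\mathbb P^1$ [W], where the only such class is killed by the stress tensor. In higher rank there are $r$ of them, and at most one linear combination can be killed.

## 5. Where the published argument fails

Let $\Psi$ be the degree-zero Drinfeld–Sokolov reduction. The proof of (B) relies on [AM, Theorem 3.9]. That theorem asserts that, for every regular integral $\mu$, the module $\Psi(\mathbb M_\mu)$ is free of rank one over the algebra $\mathcal Z_-$ generated by the negative modes of the generators of the centre. Here $\mathcal Z_-\cong\operatorname{End}_{\hat{\mathfrak g}}\mathbb M_\lambda$.

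By [FG1, Theorem 2 and Proposition 2], $\Psi(\mathbb V)\cong Z$, and $\Psi$ is right exact on graded Iwahori-integrable modules. Apply it to the exact sequence
$$\bigoplus_{k=1}^r\mathbb M_{s_k\circ\lambda}\to\mathbb M_\lambda\to\mathbb V\to0 .$$
The asserted freeness would make the kernel of $\mathcal Z_-\to Z$ an ideal with $r$ generators.

By the proof of Lemma 4, this ideal has an $N$-dimensional image in the cotangent space of $\mathcal Z_-$ at the origin, so it needs at least $N$ generators. Thus [AM, Theorem 3.9] is false when $r\ge2$. The description of $H^\bullet(X,\mathcal D)$ in [AM2], which builds on (B), also needs correction in these ranks.

## References

Statement numbers in articles refer to the arXiv versions.

[AChM] T. Arakawa, D. Chebotarov, F. Malikov, *Algebras of twisted chiral differential operators and affine localization of $\mathfrak g$-modules*, Selecta Math. 17 (2011); arXiv:0810.4964.

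[AM] T. Arakawa, F. Malikov, *A chiral Borel–Weil–Bott theorem*, Adv. Math. 229 (2012); arXiv:0903.1281.

[AM2] T. Arakawa, F. Malikov, *A vertex algebra attached to the flag manifold and Lie algebra cohomology*, arXiv:0911.0922.

[F] E. Frenkel, *Langlands Correspondence for Loop Groups*, Cambridge University Press, 2007.

[FFR] B. Feigin, E. Frenkel, L. Rybnikov, *On the endomorphisms of Weyl modules over affine Kac–Moody algebras at the critical level*, arXiv:0802.3872.

[FG1] E. Frenkel, D. Gaitsgory, *Weyl modules and opers without monodromy*, in Arithmetic and Geometry around Quantization, Progr. Math. 279 (2010); arXiv:0706.3725.

[FG2] E. Frenkel, D. Gaitsgory, *Local geometric Langlands correspondence: the spherical case*, Adv. Stud. Pure Math. 54 (2009); arXiv:0711.1132.

[GMS] V. Gorbounov, F. Malikov, V. Schechtman, *On chiral differential operators over homogeneous spaces*, Int. J. Math. Math. Sci. 26 (2001), 83–106.

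[K] G. Kempf, *The Grothendieck–Cousin complex of an induced representation*, Adv. Math. 29 (1978), 310–396.

[MSV] F. Malikov, V. Schechtman, A. Vaintrob, *Chiral de Rham complex*, Comm. Math. Phys. 204 (1999), 439–473.

[W] E. Witten, *Two-dimensional models with (0,2) supersymmetry: perturbative aspects*, Adv. Theor. Math. Phys. 11 (2007), 1–63.
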